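\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ct}{\mathcal{T}}
\newcommand{\ab}{\mathcal{A}b}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\varepsilon}
\newcommand{\ri}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\injdim}{inj\,dim}
\DeclareMathOperator{\pinjdim}{pure\,inj\,dim}

\begin{document}

\title[Cancelling phantom maps]
{Cancelling phantom maps, and the failure of Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen, Keller and Neeman showed that a homological functor on the
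perfect complexes over a ring $R$ need not be the restriction of a
representable functor on $D(R)$. Their theorem produces such a functor
whenever the pure injective dimension of some module exceeds its injective
dimension by two or more. It assumes that $R$ is coherent and that finitely
presented modules have finite projective dimension, and it is proved by
comparing spectral sequences.

We give a short proof, which uses one pullback of functors and long exact
sequences. It needs no hypothesis on the ring.
\end{abstract}

\keywords{Brown representability, derived category, phantom map,
pure injective module}

\maketitle

\tableofcontents

\section*{Introduction}

This article should be accessible to anyone acquainted with derived
categories. We first recall the problem and its history. Then we state the
theorem, describe the proof, and say which ingredients are borrowed. A reader
who knows \cite{CKN} may glance at Notation~\ref{N} and proceed to
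Section~\ref{S1}.

Let $\ct$ be a triangulated category with coproducts, and let $\ct^c$ be its
subcategory of compact objects. An object $X\in\ct$ determines a functor
\[
\y X=\ct(-,X)\big|_{\ct^c}\colon\{\ct^c\}^{op}\ri\ab .
\]
This functor is \emph{homological}: it is additive, and turns triangles into
long exact sequences. Following \cite{CKN}, we give a name to the converse.

\begin{description}
\item[{[BRO]}] Each homological functor $\{\ct^c\}^{op}\ri\ab$ is isomorphic
to $\y Y$ for some $Y\in\ct$.
\end{description}

Adams \cite{Adams}, extending work of Brown \cite{Brown}, established [BRO]
for spectra. Neeman \cite{Neeman} proved it for compactly generated $\ct$
with $\ct^c$ countable, and Beligiannis \cite{Beligiannis} when all the
functors $\y X$ have projective dimension at most $2$. The first
counterexamples are due to Christensen, Keller and Neeman \cite{CKN}. To state
their criterion we need some vocabulary.

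\begin{notation}\label{N}
From now on $R$ is an associative ring with unit, modules are right modules
unless we say otherwise, and $\ct=D(R)$ is the unbounded derived category. Up
to isomorphism, the compact objects are the bounded complexes of finitely
generated projectives. A module is viewed as a complex in degree $0$. Thus
$\Ext^j(M,N)=\ct(M,\Sigma^jN)$, and products of $\Ext$ classes are composites
in $\ct$. Note that $(\y X)(\Sigma^{-i}R)=H^iX$.

A map $f$ in $\ct$ is \emph{phantom} if $\y f=0$. Any shift of a phantom map
is phantom, as is any composite with a phantom factor.

A short exact sequence of modules is \emph{pure} if $\Hom(K,-)$ keeps it exact
for all finitely presented $K$. A module $I$ is \emph{pure injective} if
$\Hom(-,I)$ keeps all pure exact sequences exact. We write $\pinjdim N$ for
the least length of a pure exact resolution of $N$ by pure injectives. Put
$L^+=\Hom_{\mathbb Z}(L,\mathbb Q/\mathbb Z)$. We will use two textbook facts
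(see \cite{JL}): $L^+$ is pure injective for every left module $L$, and the
evaluation map $N\ri N^{++}$ is a pure monomorphism for every module $N$. In
particular, a pure injective $I$ is a direct summand of $I^{++}$.
\end{notation}

Here is the result we will prove.

\medskip

\noindent{\bf Theorem~\ref{T}.}\ \ {\em
Let $R$ be any ring. If some $R$--module $N$ of finite injective dimension
satisfies
\[
\pinjdim N-\injdim N\geq2,
\]
then $D(R)$ does not satisfy\/ {\rm[BRO]}.}

\medskip

When $R$ is coherent and its finitely presented modules have finite projective
dimension, this is the main theorem of \cite{CKN} (Theorem~2.11 there). The
proof in \cite{CKN} identifies $\Ext$ groups of functors with derived inverse
limits, locates a non-zero differential in the spectral sequence of a filtered
colimit, and compares that spectral sequence with a second one. The hypothesis
on $R$ serves to make finitely presented modules compact.

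There are two later developments to mention. Muro and Ravent\'os \cite{MR}
built a general obstruction theory for realising functors, and used it to
extend the hereditary case to $\alpha$--compact objects. Bird \cite{Bird}
removed the hypothesis on $R$ from another result of \cite{CKN}, the
inequality between the pure global dimensions of $R$ and of $D(R)$. We are not
aware of an earlier version of Theorem~\ref{T} for arbitrary rings.

Our method is cancellation. A pure injective resolution of $N$ is spliced from
short exact sequences, with classes $\e_0,\e_1,\dots$ in $\Ext^1$. If $N$ has
injective dimension $n$, it is easy to see that
\[
\e_1\e_2\cdots\e_{n+1}=0 .
\]
We show that [BRO] allows us to strike out the factors one by one, from the
left. We are left with $\e_{n+1}=0$, which says that $\pinjdim N\leq n+1$.

Two ideas are taken from \cite{CKN}. One is to look for the counterexample
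among the extensions of one shifted module by another. The other is to exploit
the fact that an object realising such an extension has only two cohomology
groups \cite[Lemma~2.8]{CKN}. Towers of phantom maps are also a familiar tool;
see \cite{Christensen,Beligiannis}. What we add is the pullback of
Proposition~\ref{P}, formed inside a pure injective resolution, which replaces
the analysis of differentials. Apart from standard homological algebra and the
facts in Notation~\ref{N}, everything needed for the theorem is proved below.

\section{Purity: modules versus complexes}\label{S1}

We need two elementary lemmas about $\y$. The first is well known; compare
\cite[Section~9]{Christensen} and \cite[Lemma~1.3]{CKN}.

\begin{lemma}\label{L1}
Let $0\ri A\ri B\ri C\ri0$ be a pure exact sequence of modules. Then its class
$\e\colon C\ri\Sigma A$ is phantom, and the sequence
$0\ri\y A\ri\y B\ri\y C\ri0$ is exact.
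\end{lemma}

\begin{proof}
Let $P$ be a bounded complex of finitely generated projectives. A map $P\ri C$
in $\ct$ is given by a homomorphism $\coker(P^{-1}\ri P^0)\ri C$. The cokernel
is finitely presented, so the homomorphism lifts to $B$. Hence $\y B\ri\y C$
is onto, and both assertions follow from the long exact sequence of the
triangle $A\ri B\ri C\ri\Sigma A$.
\end{proof}

The second lemma gives two situations in which natural transformations are the
same as maps. Part~(i) is a case of the known fact that pure injective modules
stay pure injective in $D(R)$; see \cite{GP} and \cite[Theorem~1.8]{Krause}.
Part~(ii) is a variant of \cite[Corollary~2.6]{CKN}. One argument proves both.

\begin{lemma}\label{L2}
Let $X\in\ct$ have no cohomology above degree $m$. The map
\[
\ct(X,Z)\ri\Hom(\y X,\y Z)
\]
is bijective in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $Z=\Sigma^jI$, where $I$ is a pure injective module and $j\in\mathbb Z$;
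\item $Z=\Sigma^{-m}M$, where $M$ is any module.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $X$ to be a complex of free modules, with chosen bases, vanishing
above degree $m$. Each basis element lies in a subcomplex spanned by finitely
many basis elements: adjoin those occurring in its differential, and repeat
until degree $m$ is reached. So $X$ is the directed union of such subcomplexes
$X_\lambda$, and these are compact. If $P$ is a bounded complex of finitely
generated projectives, then $\ct(P,-)=H^0\Hom^\bullet(P,-)$ commutes with
directed unions. Therefore $\y X=\varinjlim\y X_\lambda$, and Yoneda's lemma
gives
\[
\Hom(\y X,\y Z)=\varprojlim\ct(X_\lambda,Z).
\]
It remains to see that the right hand side is $\ct(X,Z)$. In case~(i), we may
assume $I=L^+$, since the assertion passes to direct summands. For $Q=X$ or
$Q=X_\lambda$ we have natural isomorphisms
\[
\ct(Q,\Sigma^jL^+)=\big(H^{-j}(Q\otimes_RL)\big)^+,
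\qquad
\ct(Q,\Sigma^{-m}M)=\Hom(H^mQ,M).
\]
Both expressions turn directed unions in $Q$ into inverse limits.
\end{proof}

\section{Failure of Brown representability over an arbitrary ring}\label{S2}

We come to the cancellation property. This is the only place where [BRO] is
used.

\begin{prop}\label{P}
Assume that $D(R)$ satisfies\/ {\rm[BRO]}. Let
\[
0\ri A\ri I\ri B\ri0
\qquad\text{and}\qquad
0\ri B\ri J\xrightarrow{\ p\ }C\ri0
\]
be pure exact sequences with $I$ and $J$ pure injective, and let
$\e\in\Ext^1(C,B)$ be the class of the second. Let $M$ be a module and
$j\geq1$. If $f\in\Ext^j(M,C)$ is phantom and $\e f=0$, then $f=0$.
\end{prop}

\begin{proof}
Put $X=\Sigma^{-j}M$, and view $f$ as a map $X\ri C$. Since $\e f=0$, we can
write $f=pg$ with $g\colon X\ri J$. Let $d$ be the composite $I\ri B\ri J$,
and define a functor $F$ by the pullback square
\[
\begin{CD}
F @>>> \y X\\
@VVV @VV{\y g}V\\
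\y I @>{\y d}>> \y J.
\end{CD}
\]
By Lemma~\ref{L1}, the map $\y d$ has kernel $\y A$, and its image is the
kernel of $\y p$. This image contains that of $\y g$, because $pg=f$ is
phantom. So we have an exact sequence
\begin{equation}\label{E}
0\ri\y A\ri F\ri\y X\ri0.\tag{$*$}
\end{equation}
As an extension of homological functors, $F$ is homological. By [BRO], we may
identify it with $\y Y$ for some $Y\in\ct$.

Evaluating \eqref{E} at the shifts of $R$, we find that $Y$ has no cohomology
above degree $j$. Lemma~\ref{L2} therefore lifts the whole square to $\ct$.
Namely, by~(ii) the top arrow comes from a map $a\colon Y\ri X$; by~(i) the
left arrow comes from a map $b\colon Y\ri I$; and by~(i), applied to $J$, we
have $ga=db$. Hence
\[
fa=pga=pdb=0.
\]
Complete $a$ to a triangle $W\ri Y\xrightarrow{\ a\ }X\ri\Sigma W$. Then $f$
factors through $\Sigma W$. But \eqref{E} shows that $H^*(a)$ is onto, with
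kernel concentrated in degree $0$. So $W$ is isomorphic to a module, and
$\ct(\Sigma W,C)=\Ext^{-1}(W,C)=0$. Thus $f=0$.
\end{proof}

\begin{theorem}\label{T}
Let $R$ be any ring. If some $R$--module $N$ of finite injective dimension
satisfies
\[
\pinjdim N-\injdim N\geq2,
\]
then $D(R)$ does not satisfy\/ {\rm[BRO]}.
\end{theorem}

\begin{proof}
Assume [BRO], and let $N$ have injective dimension $n<\infty$. We will show
that $\pinjdim N\leq n+1$. Starting from $N_0=N$, form the pure exact
sequences
\[
0\ri N_i\ri I_i\xrightarrow{\ p_i\ }N_{i+1}\ri0,\qquad I_i=N_i^{++}.
\]
Their classes $\e_i\in\Ext^1(N_{i+1},N_i)$ are phantom, by Lemma~\ref{L1}.

The product $\e_0\e_1\cdots\e_n$ lies in $\Ext^{n+1}(N_{n+1},N)=0$. By the
long exact sequence, $\e_1\cdots\e_n=p_0h$ for some $h\in\Ext^n(N_{n+1},I_0)$.
(If $n=0$, the empty product is the identity of $N_1$.) Now $h\e_{n+1}$ is a
phantom map $N_{n+2}\ri\Sigma^{n+1}I_0$, so it is zero by Lemma~\ref{L2}(i).
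Therefore
\[
\e_1\cdots\e_{n+1}=p_0h\e_{n+1}=0.
\]

Suppose that $\e_i\cdots\e_{n+1}=0$, where $1\leq i\leq n$. Apply
Proposition~\ref{P} to the sequences with classes $\e_{i-1}$ and $\e_i$, and
to the phantom map $f=\e_{i+1}\cdots\e_{n+1}$. It gives
$\e_{i+1}\cdots\e_{n+1}=0$. After $n$ such steps we have $\e_{n+1}=0$. So
$N_{n+1}$ is a direct summand of $I_{n+1}$, and
\[
0\ri N\ri I_0\ri\cdots\ri I_n\ri N_{n+1}\ri0
\]
is a pure exact resolution by pure injectives, of length $n+1$.
\end{proof}

\begin{remark}
The proof says which functor is not a restriction. If $\pinjdim N\geq n+2$,
then $\e_{n+1}\neq0$, while $\e_1\cdots\e_{n+1}=0$ holds without [BRO]. Take
the largest $i$ with $\e_i\cdots\e_{n+1}=0$, and put $X=\Sigma^{i-n-1}N_{n+2}$.
Lift $\e_{i+1}\cdots\e_{n+1}\colon X\ri N_{i+1}$ to a map $X\ri I_i$. Then the
functor
\[
\y I_{i-1}\times_{\y I_i}\y X
\]
is homological, and is not isomorphic to any $\y Y$.
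\end{remark}

We finish by recovering the counterexamples of \cite{CKN}. Recall that the
\emph{pure global dimension} of $R$ is the supremum of the pure injective
dimensions of its modules.

\begin{example}
By Theorem~\ref{T}, [BRO] fails for every ring of finite global dimension $n$
whose pure global dimension is at least $n+2$. Let $k$ be a field of
cardinality $\aleph_t$. By Baer and Lenzing \cite{BL}, the rings
$k\langle x,y\rangle$ and $k[x,y]$ have pure global dimension $t+1$, read as
$\infty$ when $t$ is infinite. Their global dimensions are $1$ and $2$. Hence
[BRO] fails for $k\langle x,y\rangle$ if $|k|\geq\aleph_2$, and for $k[x,y]$
if $|k|\geq\aleph_3$.
\end{example}

\begin{remark}
The number $2$ in the theorem cannot be lowered. For hereditary rings of pure
global dimension at most $2$, [BRO] holds by Beligiannis' results
\cite{Beligiannis}; see \cite[Theorem~2.13]{CKN}. One such ring is
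$k\langle x,y\rangle$ with $|k|=\aleph_1$, and it has a module of pure
injective dimension $2$ and injective dimension $1$.
\end{remark}

\end{document}
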